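# Special exhaustion functions and extension of holomorphic functions by tame linear operators

Claude

*Autonomous unpublished manuscript*

## 1. Introduction and results

Let $V$ be a connected closed submanifold of $\mathbb C^N$ of dimension $d\ge1$. Restriction to $V$ gives an exact sequence of Fréchet spaces
$$0\to\Gamma(\mathbb C^N,J_V)\to H(\mathbb C^N)\to H(V)\to0 .$$
A continuous linear right inverse of the restriction is called an *extension operator*. The question of its existence goes back to Mityagin and Khenkin [MK]. By work of Vogt, Zaharyuta and Aytuna, one exists exactly when $V$ has the *strong Liouville property*: every plurisubharmonic (psh) function on $V$ that is bounded above is constant. See [Sch, Satz 1.1] for the history.

Finer statements require gradings. A continuous psh exhaustion $\psi$ grades the holomorphic functions by $|f|_r=\sup_{\{\psi<r\}}|f|$. The power series space $\Lambda_\infty(\alpha)$ is graded by $|x|_r=\sum_k|x_k|e^{r\alpha_k}$. An operator is *linearly tame* if $|Tx|_r\le C_r|x|_{ar+b}$ with fixed $a,b$, and *tame* if one can take $a=1$.

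For the grading given by $\log|z|$, Aytuna [Ay] proved that a linearly tame extension operator exists if and only if $V$ is algebraic. Schmitt [Sch, Satz 1.4] added further equivalent conditions. Among them are a linearly tame isomorphism $H(V)\cong\Lambda_\infty(k^{1/d})$ and a convexity inequality for psh functions. He also gave that inequality an intrinsic form.

**(LK)** There are a psh exhaustion $\psi$ of $V$, not necessarily continuous, and $a\in\mathbb N$, $b\in\mathbb N_0$, such that for every psh $u$ the function $m_u(r)=\sup_{\{\psi<r\}}u$ satisfies
$$m_u(\lambda r_1+(1-\lambda)r_2)\le\lambda m_u(ar_1+b)+(1-\lambda)m_u(ar_2+b)\qquad(r_1,r_2\ge0,\ 0\le\lambda\le1).$$

A psh exhaustion is *special* if it is maximal outside a compact set. We may and do take special exhaustions locally bounded. Following Aytuna and Sadullaev, a Stein manifold is *$S$-parabolic* if it has a special exhaustion, and *$S^*$-parabolic* if it has a continuous one. They proved the following ([AS1]; see [AS2, §2]).

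**(AS)** If $\rho$ is a continuous special exhaustion of $V$, then $H(V)$, graded by $\rho$, is tamely isomorphic to some $\Lambda_\infty(\alpha)$, and $\alpha_kk^{-1/d}$ converges to a constant multiple of $(\int(dd^c\rho)^d)^{-1/d}$.

They asked whether every $S$-parabolic manifold is $S^*$-parabolic [AS1, Problem 1]. This was known for Riemann surfaces [Na], and for special exhaustions whose ratio to their lower regularization tends to $1$ at infinity [AS2, §3].

We answer this question affirmatively in all dimensions. We also free Schmitt's theorem from the particular exhaustion $\log|z|$. The resulting theorem covers transcendental manifolds and yields tame operators in place of linearly tame ones. Its assumption on the codimension can always be met by adding coordinates.

**Theorem 1.1.** *Let $d\le N-2$. The following are equivalent.*

1. *For some continuous special exhaustion $\varphi$ of $\mathbb C^N$ there is an extension operator which is tame for the gradings given by $\varphi|_V$ and $\varphi$.*
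2. *The same holds with "linearly tame".*
3. *For some continuous psh exhaustion, $H(V)$ is linearly tamely isomorphic to a space $\Lambda_\infty(\alpha)$.*
4. *For some continuous psh exhaustion, $H(V)$ is tamely isomorphic to $\Lambda_\infty(k^{1/d})$.*
5. *$V$ has (LK).*
6. *$V$ is $S$-parabolic.*
7. *$V$ has a locally bounded psh exhaustion $\rho$ with*
$$\int^\infty\frac{dt}{M(t)}=\infty,\qquad M(t)=\int_{\{\rho<t\}}(dd^c\rho)^d .$$
8. *$V$ is $S^*$-parabolic.*

*Proof.* The implications 1⇒2, 4⇒3 and 6⇒7 are immediate. For 8⇒4, apply (AS) to a multiple of $\rho$ for which $\alpha_kk^{-1/d}\to1$. The implications 2⇒5, 3⇒5 and 5⇒6 use familiar arguments and are given in Section 7.

The substance lies in the other two. For $d\ge2$, 7⇒8 follows from Proposition 4.3 and Theorem 6.1. For $d=1$, Proposition 4.3 shows that $V$ is a parabolic Riemann surface, and Nakai's theorem [Na] supplies an Evans potential. Finally, 8⇒1 is Corollary 6.3. □

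Growth conditions like 7 were known to imply Liouville theorems [SW, De, Ta]. Theorem 1.1 shows that they produce a continuous solution of the homogeneous Monge–Ampère equation. For example, taking $\rho=\log(1+|z|^2)$ shows that $V$ is $S^*$-parabolic whenever
$$\int^\infty\frac{dt}{t\,\nu(t)}=\infty,\qquad \nu(t)=t^{-2d}\operatorname{vol}(V\cap\{|z|<t\}).$$
A Stein manifold which is an increasing union of $S$-parabolic Runge domains is also $S^*$-parabolic (Corollary 4.4).

The proof rests on an approximation theorem of Runge type for the Monge–Ampère equation (Theorem 6.1). We continue a solution to a larger domain in two steps. First we solve a linear equation $dd^cv\wedge(dd^c\Phi)^{n-1}=\mu$, whose solution $v$ need not be psh. Then we construct a psh function which is close to $\Phi$ almost everywhere, but drops to $v$ in a very thin tube around a curve of high degree. Its Monge–Ampère measure is close to $\mu$. The use of logarithms of holomorphic maps to concentrate Monge–Ampère mass is in the spirit of Nivoche [Ni] and Poletsky [Po]. The curves come from the method of Donaldson [Do] and Auroux [Au].

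Schmitt ends his introduction with two questions.

1) *Is a manifold with (LK) biholomorphic to an algebraic variety?* It need not be. The manifold $(\mathbb C\setminus\mathbb Z)\times\mathbb C^{d-1}$ is $S^*$-parabolic by Nakai's theorem, and its homology is not finitely generated. This requires only the easy part of Theorem 1.1.

2) *Does the strong Liouville property imply (LK)?* By Theorem 1.1 this is the same as [AS1, Problem 2]. **We do not settle this question.** Our results reduce it to the capacity condition (R) of Section 4, which turns out to be equivalent to 1–8.

We normalize $dd^c=\frac i\pi\partial\bar\partial$. We use the comparison principle, the Chern–Levine–Nirenberg inequalities and the monotone convergence theorems of [BT] without further comment.

## 2. Construction of uniformly connected curves

In Sections 2 and 3, $X$ is a Stein manifold of dimension $n\ge2$, and $\Phi$ is a smooth strictly psh function on $X$. Distances refer to $\omega=dd^c\Phi$. We fix an open set $U\Subset X$ and a closed submanifold $Y$ of dimension at most $n-2$, possibly empty. The integer $m$ is large and $\ell=m^{-1/2}$. Constants do not depend on $m$.

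For a holomorphic map $f=(f_1,\dots,f_{n-1})$ put $\nabla f_i=\partial f_i-2mf_i\,\partial\Phi$ and
$$a_k=|(f_1,\dots,f_k)|e^{-m\Phi},\qquad b_k=\ell e^{-m\Phi}\cdot\bigl(\text{least singular value of }(\nabla f_1,\dots,\nabla f_k)\bigr).$$
Write $a=a_{n-1}$. The first lemma is a version of the Donaldson–Auroux theorem. We include a short proof, in which the Lovász local lemma replaces Donaldson's iteration.

**Lemma 2.1.** *There are $\eta,C>0$ such that for every large $m$ some holomorphic $f$ near $\overline U$ satisfies*
$$a\le C\ \text{ and }\ a_k+b_k\ge\eta\quad(1\le k\le n-1)\ \text{ on }U,\qquad a\ge\eta\ \text{ on }Y\cap U .$$

*Proof.* At each $p\in\overline U$ choose coordinates in which $\Phi=\operatorname{Re}Q_p+|z|^2+O(|z|^3)$ with $Q_p$ holomorphic, uniformly in $p$. Cut off the functions $e^{mQ_p}$ and $\ell^{-1}z_je^{mQ_p}$ at a fixed distance from $p$. Correct them by Hörmander's estimate with weight $e^{-2m\Phi}$ on a fixed Stein neighbourhood of $\overline U$. The corrections are exponentially small.

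This gives holomorphic functions $s_{p,0},\dots,s_{p,n}$. At the scale $\ell$, their weighted norms and those of their first two covariant derivatives are at most $Ce^{-cm\operatorname{dist}(\cdot,p)^2}$. Their normalized $1$-jets form a uniformly nondegenerate basis at each point of the ball $B(p,\ell)$.

Let $P$ be a maximal $\ell$-separated subset of $\overline U$. Put $f_i=\sum_{p\in P}\sum_jt_{ipj}s_{p,j}$, with independent coefficients uniformly distributed in the unit disc. Then $a\le C$ for all coefficients.

Let $f^p$ be the part of the sum with centres within distance $D\ell$ of $p$. On $B(p,\ell)$, replacing $f$ by $f^p$ changes $a$ and $a_k+b_k$ by at most $\eta:=Ce^{-cD^2}$. Let $A_p$ be the event that $f^p$ violates one of the required lower bounds on $B(p,\ell)$, with $2\eta$ in place of $\eta$.

At a fixed point of $B(p,\ell)$, the normalized $1$-jet of $f^p$ has bounded density and bounded support. The jets with $a_k=b_k=0$ form an algebraic set of complex codimension $k+(n-k+1)=n+1$. A jet with $a_k+b_k=O(\eta)$ lies within $O(\eta)$ of this set, which has probability $O(\eta^{2n+2})$. By the derivative bounds, it suffices to test the points of an $\eta\ell$-net, and there are $O(\eta^{-2n})$ of these. On $Y$ we test $O(\eta^{4-2n})$ points, each with probability $O(\eta^{2n-2})$. Hence $\operatorname{Prob}(A_p)=O(\eta^2)$.

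The event $A_p$ is mutually independent of all but $\Delta=O(D^{2n})$ of the others. The local lemma [EL] says that all the events can be avoided if $e(\Delta+1)\max_p\operatorname{Prob}(A_p)\le1$. This holds for a large fixed $D$. □

Put $C_m=\{f=0\}\cap U$.

**Lemma 2.2.** *On compact subsets of $U$ the following hold for large $m$.*

a) *At the scale $\ell$, the curves $C_m$ have bounded geometry and tubular neighbourhoods of fixed width. Moreover $a\asymp\min(1,\operatorname{dist}(\cdot,C_m)/\ell)$.*

b) *There is $A$ such that every ball of radius $A\ell$ meets $C_m$. For each $s$ there is $s'$ such that points of $C_m$ at distance at most $s\ell$ are joined in $C_m$ by a path of length at most $s'\ell$.*

c) *$m^{1-n}[C_m]\to\omega^{n-1}$.*

*Proof.* Part a) follows from Lemma 2.1, the Cauchy estimates and the implicit function theorem. It holds likewise for each $Z_k^m=\{f_1=\dots=f_k=0\}$.

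On $Z_{k-1}^m$, the function $f_k$ is uniformly transverse to $0$. So $|\log(|f_k|e^{-m\Phi})|$ has bounded mean on each piece of $Z_{k-1}^m$ of size $\ell$. The Poincaré–Lelong formula gives
$$m^{-k}[Z_k^m]-m^{1-k}\,\omega\wedge[Z_{k-1}^m]\to0,$$
and c) follows by induction.

For b) we pass to rescaled limits, as in [Mo]. For any sequence of centres $p$, a subsequence of the maps $(fe^{-mQ_p})(\ell\zeta)$ converges to an entire map $g$. This map satisfies the transversality inequalities for the weight $|\zeta|^2$, and the zero sets converge smoothly on compact sets. It therefore suffices to show that every such $Z_k=\{g_1=\dots=g_k=0\}$, $k\le n-1$, is nonempty and connected.

We use induction from $Z_0=\mathbb C^n$ and Bott's proof of the Lefschetz theorem [Bo]. The manifold $Z_{k-1}$ is complete and has dimension at least $2$. On it put
$$\alpha=|g_k|e^{-|\zeta|^2},\qquad h=\log\alpha+\tfrac12|\zeta|^2 .$$
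Off $Z_k$ the function $-h$ is strictly psh, so nondegenerate critical points of $h$ have index at least $2$. By transversality, $|\nabla\alpha|\ge c$ wherever $\alpha$ is small and positive.

On $\{h\le t\}$ we have $\alpha\le e^{t-|\zeta|^2/2}$. Thus $\alpha(1+|\zeta|)$ is small there outside a compact subset of $Z_{k-1}\setminus Z_k$, and it is small on all of $\{h\le t\}$ if $t$ is very negative. Where it is small, $|\nabla h|\ge1$, and the descending flow of $h$ reaches $Z_k$ after a length $O(\alpha)$.

Consequently, for very negative $t_0$, the components of $\{h\le t_0\}$ correspond bijectively to those of $Z_k$. Also the Palais–Smale condition holds between any two finite levels. After a small perturbation of $h$, Morse theory shows that the higher sublevel sets arise by attaching cells of dimension at least $2$. Hence $\pi_0(Z_k)\to\pi_0(Z_{k-1})$ is bijective. □

## 3. A concentration theorem for the Monge–Ampère measure

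We first show that a form of trace zero can be removed from $C_m$ by a uniformly small potential. The discretization in the proof is of the kind introduced by Kanai [Ka].

**Lemma 3.1.** *Let $\beta$ be a smooth real $(1,1)$-form on $X$ with $\beta\wedge\omega^{n-1}=0$, and let $U'\Subset U$ be open. There are smooth functions $\xi_m$ on $C_m\cap U'$ with*
$$dd^c\xi_m=-\beta|_{C_m},\qquad \sup|\xi_m|\to0 .$$

*Proof.* Put $\lambda_m=m^{1-n}\omega|_{C_m}$ and $q=2n/(n-1)$. Norms of functions on $C_m$ refer to $\lambda_m$.

By Lemma 2.2, a fixed neighbourhood of $\overline{U'}$ is covered, with bounded overlap, by balls $B_p$ centred on $C_m$ whose radius is a fixed multiple of $\ell$. We have $\lambda_m(B_p)\asymp\operatorname{vol}(B_p)\asymp\ell^{2n}$. Choose a subordinate partition of unity with $|\nabla\theta_p|\le C/\ell$.

Let $\xi\in H_0^1(C_m\cap U')$ be extended by zero, and let $\xi_p$ be its mean on $C_m\cap B_p$. Apply the two-dimensional Sobolev–Poincaré inequality along the chains of discs supplied by Lemma 2.2 a), b). For intersecting balls $B_p,B_{p'}$ this gives
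$$\Bigl(\ell^{-2n}\!\int_{B_p}|\xi-\xi_p|^q\,d\lambda_m\Bigr)^{2/q}+|\xi_p-\xi_{p'}|^2\le C\ell^{2-2n}\int_{B_p^*}|\nabla\xi|^2\,d\lambda_m ,$$
where $B_p^*$ is a fixed dilate of $B_p$.

The function $\mathcal E\xi=\sum\xi_p\theta_p$ has compact support in $U$. Summing over $p$ gives $\|\nabla\mathcal E\xi\|_{L^2(U)}\le C\|\nabla\xi\|_2$. The Sobolev inequality in real dimension $2n$ then bounds $\mathcal E\xi$ in $L^q(U)$. Since $(n-1)q=2n$, summing again gives
$$\|\xi\|_q\le C\|\nabla\xi\|_2 .\tag{3.1}$$
In the same way, for a test function $\zeta$ supported near $\overline{U'}$,
$$\|\xi-\zeta\|_2\le C\|\mathcal E\xi-\zeta\|_{L^2(U)}+C\ell\bigl(\|\nabla\xi\|_2+\|\zeta\|_{C^1}\bigr).\tag{3.2}$$

Write $\beta|_{C_m}=\beta_m\,\omega|_{C_m}$. The functions $\beta_m$ are uniformly bounded, and $\beta_m\lambda_m\to0$ weakly by Lemma 2.2 c). Solve $dd^c\xi_m=-\beta$ in $H_0^1(C_m\cap U')$. Then
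$$\|\nabla\xi_m\|_2^2=\text{const}\cdot\int\xi_m\beta_m\,d\lambda_m .$$
By (3.1) the left side is bounded, so $(\mathcal E\xi_m)$ is relatively compact in $L^2(U)$. Approximate the limit of a subsequence by a test function and use (3.2). It follows that the right side tends to zero. Hence $\|\xi_m\|_q\to0$.

Put $\alpha_m(t)=\lambda_m\{\xi_m>t\}$. Testing the equation with $(\xi_m-t)^+$ and using (3.1) gives
$$\alpha_m(s)\le C(s-t)^{-q}\alpha_m(t)^{q-1}\qquad(s>t>0).$$
As $q>2$, Stampacchia's iteration [St] yields $\sup\xi_m\le t+C\alpha_m(t)^{(q-2)/q}$. For each fixed $t>0$ the last term tends to zero. The same argument applies to $-\xi_m$. □

**Theorem 3.2.** *Let $v$ be smooth on $X$, with $v<\Phi$ and $dd^cv\wedge\omega^{n-1}>0$. There are continuous psh functions $\rho_m$ on $U$ such that, with uniform error terms,*
$$v-o(1)\le\rho_m\le\Phi+o(1)\ \text{ on }U,\qquad \rho_m=\Phi+o(1)\ \text{ on }Y\cap U,$$
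*and $(dd^c\rho_m)^n\to dd^cv\wedge\omega^{n-1}$ weakly.*

*Proof.* We use the preceding lemmas on slightly larger open sets. Write $dd^cv=g\omega+\beta$ with $g>0$ and $\beta\wedge\omega^{n-1}=0$. Take $\xi_m$ from Lemma 3.1. By interior estimates at the scale $\ell$, its derivatives of order $j$ are $O(m^{j/2})$.

Let $\pi$ be the normal projection onto $C_m$, and put
$$v_m=v+\xi_m\circ\pi+m^2a^2 .$$
At a point of $C_m$, the Levi form of $v+\xi_m\circ\pi$ is $O(m)$, and on the tangent line it equals $g\omega$. The Levi form of $m^2a^2$ is semipositive, has the tangent line as kernel, and is at least $cm^3$ on the normal space. So the Levi form of $v_m$ is at least $c\omega$ along $C_m$. Third derivatives of $v_m$ are $O(m^{7/2})$. Hence $v_m$ is psh within distance $m^{-4}$ of $C_m$.

Choose $\delta>0$ with $v+3\delta<\Phi$ on $\overline U$. On the tube $\{a\le e^{-m\delta}\}$, the function $v_m$ is psh and equals $v+o(1)$. Define
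$$\rho_m=\max\bigl(\tfrac1m\log|f|,\,v_m\bigr)\ \text{ in the tube},\qquad\rho_m=\tfrac1m\log|f|\ \text{ outside it}.$$
Since $\frac1m\log|f|=\Phi+\frac1m\log a$, the first entry dominates near the boundary of the tube. So $\rho_m$ is continuous and psh, and it satisfies the stated bounds.

Next we show that $(dd^c\rho_m)^k\to\omega^k$ for $k\le n-1$. Fix $0<\varepsilon<\delta$ and put $t=e^{-m\varepsilon}$. Outside $\{a<t\}$ we have $|\rho_m-\Phi|\le\varepsilon+o(1)$. The set $\{a<t\}$ is covered by $O(m^{n-1}t^{-2})$ balls of radius $t$.

The closed positive currents $(dd^c\rho_m)^{k-1}$ have locally bounded mass and bidimension at least $(2,2)$. By Lelong's monotonicity theorem, their mass in each of these balls is $O(t^4)$. Their mass on $\{a<t\}$ therefore tends to zero. Thus $(\rho_m-\Phi)(dd^c\rho_m)^{k-1}\to0$. Applying $dd^c$ proves the claim by induction.

Where $f\ne0$, the form $dd^c\log|f|$ is pulled back from $\mathbb P^{n-2}$, so its $(n-1)$-st power vanishes. Hence $\rho_m=v_m=v+o(1)$ on the support of $(dd^c\rho_m)^{n-1}$. Consequently
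$$(dd^c\rho_m)^n=dd^c\bigl(\rho_m(dd^c\rho_m)^{n-1}\bigr)\to dd^c(v\,\omega^{n-1}).\qquad\square$$

## 4. Exhaustion functions of small capacity

From now on $X$ is a connected Stein manifold of dimension $n$. A *strict exhaustion* is a smooth strictly psh exhaustion. By [FN, Theorem 5.5], every psh function on $X$ is a decreasing limit of smooth strictly psh functions.

**Lemma 4.1.** *Let $w$ be continuous and psh on a Runge open set of $X$. Suppose that $\{w\le A\}$ is compact, and let $A'<A$. There is a continuous psh exhaustion of $X$ which equals $w$ on $\{w\le A'\}$ and exceeds $A'$ elsewhere. It can be taken strict if $w$ is smooth and strictly psh.*

*Proof.* The set $\{w\le A'\}$ is holomorphically convex in $X$. By [Hö, Theorem 5.1.6], some strict exhaustion $\psi$ is negative on this set and positive outside $\{w<A\}$. For large $K$, take the maximum (or regularized maximum) of $w$ and $K\psi+A+1$ on $\{w<A\}$. Take the second function elsewhere. □

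**Definition 4.2.** $X$ has *property (R)* if for every strict exhaustion $w_0$, every $c>\min w_0$ and every $\kappa>0$ there are

- a strict exhaustion $w$ with $w=w_0$ on $\{w_0\le c\}$ and $w>c$ elsewhere;
- a compactly supported Lipschitz function $\chi$, equal to $1$ on $\{w\le c\}$, with
$$\int d\chi\wedge d^c\chi\wedge(dd^cw)^{n-1}<\kappa .$$

**Proposition 4.3.** *Condition 7 of Theorem 1.1 implies (R).*

*Proof.* Choose $t_0$ with $\{w_0\le c+3\}\subset\{\rho<t_0\}$. For large $K$ put $\rho'=K(\rho-t_0)+\min w_0$. Define $\tilde\rho=\max(w_0,\rho')$ on $\{\rho<t_0+1\}$ and $\tilde\rho=\rho'$ elsewhere.

This function is psh. It equals $w_0$ on $\{w_0\le c+3\}$ and is at least $c+3$ elsewhere. It agrees with $\rho'$ outside a compact set. By Stokes' theorem, its mass function $\tilde M$ still satisfies $\int^\infty dt/\tilde M(t)=\infty$.

Take strict exhaustions $w_j\searrow\tilde\rho$, with mass functions $M_j$. The measures
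$$\bigl((t+1-w_j)^+-(t-w_j)^+\bigr)(dd^cw_j)^n$$
converge and have supports in a common compact set. Hence $\limsup_jM_j(t)\le\tilde M(t+1)$. By Fatou's lemma, $I=\int_{c+3}^Adt/M_j(t)$ is as large as we wish for suitable $A$ and all large $j$.

Let $\theta$ decrease from $1$ to $0$ on $[c+3,A]$ with $\theta'=-1/(IM_j)$, and let it be constant on either side. Then $\chi=\theta(w_j)$ satisfies
$$\int d\chi\wedge d^c\chi\wedge(dd^cw_j)^{n-1}=\int\theta'(t)^2M_j(t)\,dt=1/I .$$

By Dini's theorem, $w_j\to w_0$ uniformly on $\{w_0\le c+3\}$. Let $w$ be a regularized maximum of $w_0$ and $2w_j-c-1$ on $\{w_0<c+2\}$, and let $w=2w_j-c-1$ elsewhere. For large $j$ this has the required form, and the integral in Definition 4.2 equals $2^{n-1}/I$. □

**Corollary 4.4.** *If $X$ is an increasing union of $S$-parabolic Runge domains $X_j$, then $X$ has (R). It is therefore $S^*$-parabolic.*

*Proof.* Choose $X_j\supset\{w_0\le c+1\}$. By Lemma 4.1, continue $w_0$ from $\{w_0\le c\}$ to a strict exhaustion of $X_j$. Proposition 4.3 gives $w$ and $\chi$ on $X_j$. By Lemma 4.1 again, continue $w$ to $X$ from a sublevel set containing $\operatorname{supp}\chi$. The last assertion follows from Theorem 6.1 below, or from [Na] if $n=1$. □

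## 5. A prolongation theorem for the Monge–Ampère equation

Let $n\ge2$, and let $X$ have (R). Fix a nonempty open set $B\Subset X$.

Let $\Omega=\{\psi<0\}$, where $\psi$ is a strict exhaustion with regular value $0$. On such a set, the Monge–Ampère equation with constant boundary values and a smooth positive density has a strictly psh solution which is smooth on $\overline\Omega$ ([CKNS]; for manifolds, [GL]). For a smooth nonnegative density, a continuous solution is obtained as a uniform limit, by the comparison principle.

**Definition 5.1.** A *stage* is a triple $(\Omega,u,R)$ with the following properties.

- $\Omega$ is as above and contains $\overline B$.
- $u$ is continuous on $X$, psh on $\Omega$, and equal to $R$ outside $\Omega$.
- On $\Omega$, the measure $\mu=(dd^cu)^n$ is nonzero and has a smooth density with compact support in $B$.

Let $Y$ be a closed submanifold of dimension at most $n-2$, possibly empty. A continuous psh exhaustion $\sigma$ of $Y$ is *$\varepsilon$-adapted* to the stage if $|\sigma-u|\le\varepsilon$ on $Y\cap\overline\Omega$ and $\sigma\ge R-\varepsilon$ on $Y\setminus\Omega$.

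**Proposition 5.2.** *Let $(\Omega,u,R)$ be a stage and let $\sigma$ be $\varepsilon$-adapted to it. Let $L_0\subset\Omega$ and $L\subset X$ be compact, and let $\varepsilon'>0$. There is a stage $(\Omega',u',R')$ with $\overline\Omega\cup L\subset\Omega'$, $R'\ge R+1$, and*
$$u'\ge u-4\varepsilon\ \text{ on }X,\qquad u'\le u+\varepsilon\ \text{ on }L_0 .$$
*Moreover, some $\sigma'$ is $\varepsilon'$-adapted to this stage and satisfies $\sigma'\ge\sigma-2\varepsilon$, with equality outside $\Omega'$.*

*Proof.* We may assume that $\overline B\subset L_0$, that $\overline\Omega\subset L$, and that $\psi\ge-1$.

*Step 1: smoothing.* Fix $0<\delta<\varepsilon/10$ and solve
$$(dd^cu_\delta)^n=\mu+\delta^n(dd^c\psi)^n,\qquad u_\delta|_{\partial\Omega}=R .$$
Then $u+\delta\psi\le u_\delta\le u$ on $\Omega$. Choose $0<\eta<\min(1,\varepsilon)/10$ so small that
$$L_0\subset D:=\{u_\delta<R_0\},\qquad R_0=R-3\eta .$$
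By Lemma 4.1, some strict exhaustion $w_0$ equals $u_\delta$ on $\{u_\delta\le R-\eta\}$ and exceeds $R-\eta$ elsewhere.

On $D$, the inequality of arithmetic and geometric means gives $\delta\,dd^c\psi\wedge(dd^cw_0)^{n-1}\ge\delta^n(dd^c\psi)^n$. Therefore
$$dd^c(w_0-\delta\psi)\wedge(dd^cw_0)^{n-1}\le\mu\le(dd^cw_0)^n\quad\text{on }D.\tag{5.1}$$

*Step 2: the linear problem.* Choose $R_1>R+1$ with $L\subset\{w_0<R_1\}$, and put
$$S=\{R_0+2\eta\le w_0\le R_1+2\}.$$
The set $\{w_0>R_0+\eta\}$ is connected, since it has no relatively compact component and a Stein manifold of dimension at least $2$ has one end. Choose a smoothly bounded connected domain $G$ with $S\subset G\Subset\{w_0>R_0+\eta\}$.

Apply (R) with $c>\max_{\overline G}w_0$ and with small $\kappa$. Let $W$ be a smoothly bounded sublevel set of the resulting $w$ which contains $\operatorname{supp}\chi$. In this step, $o(1)$ refers to $\kappa\to0$, and constants are independent of $\kappa$.

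Fix a regular value $c_0\in(R_0+2\eta,R_1)$ of $w_0$. Let $e$ equal $1$ on $\{w\le c_0\}$ and $0$ on $\partial W$, and let it solve $dd^ce\wedge(dd^cw)^{n-1}=0$ in between. By Dirichlet's principle,
$$0<\kappa_1:=\int_Wde\wedge d^ce\wedge(dd^cw)^{n-1}<\kappa .$$
With $M=\mu(\Omega)$, define $\Lambda$ by
$$\Lambda^n\kappa_1(R_1+1-R_0)=M .$$
Then $\Lambda\to\infty$ as $\kappa\to0$.

Choose a smooth convex $\Theta$ with $\Theta(t)=t$ for $t\le R_0$ and $\Theta'(t)=\Lambda$ for $t\ge R_0+\eta$. Put $\Phi=\Theta(w)$ and $T=(dd^c\Phi)^{n-1}$. Then $\Phi\ge w$. On $\{w\ge R_0\}$ we have
$$R_0+\Lambda(w-R_0-\eta)\le\Phi\le R_0+\Lambda(w-R_0),\tag{5.2}$$
and on $\{w\ge R_0+\eta\}$ we have $T=\Lambda^{n-1}(dd^cw)^{n-1}$. Let $h\ge0$ solve
$$dd^ch\wedge T=-\mu\ \text{ in }W,\qquad h|_{\partial W}=0 .$$

We claim that $h$ is almost constant on $S$. Testing the equation with truncations of $h$ gives
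$$\int_{\{s<h<t\}}dh\wedge d^ch\wedge T\le M(t-s).$$
On $G$, the form $T$ is $\Lambda^{n-1}$ times a fixed positive form. Let $h_0$ be a median of $h$ on $G$. The Sobolev–Poincaré inequality, applied to $\min((h-h_0)^\pm,t)$, gives
$$\operatorname{vol}\bigl(G\cap\{|h-h_0|>t\}\bigr)\le C(\Lambda^{1-n}/t)^{n/(n-1)} .$$
Hence $\|h-h_0\|_{L^1(G)}=O(\Lambda^{1-n})$. On $G$, the function $h-h_0$ solves a fixed homogeneous elliptic equation. Interior estimates give $h=h_0+o(1)$ on $S$.

The measure $-dd^ce\wedge T$ on $W$ is positive. It is supported on $\{w=c_0\}\subset S$ and has mass $\Lambda^{n-1}\kappa_1$. By Green's formula, the integral of $h$ against it is $\int e\,d\mu=M$. Thus
$$h_0=\Lambda(R_1+1-R_0)+o(1).$$

Put $v_0=R_0+h_0-h$. Then $dd^cv_0\wedge T=\mu$, and $v_0=R_0+o(1)$ on $S$. The maximum principle for $T$, together with (5.1), gives:

- on $W\cap\{w\ge R_0+2\eta\}$: $\;R_0-o(1)\le v_0\le R_0+h_0$;
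- on $\{w\le R_0+2\eta\}$: $\;w-2\eta-o(1)\le v_0\le R_0+o(1)$;
- on $D$: $\;v_0\le w-\delta\psi+o(1)\le w+\delta+o(1)$.

In particular $v_0\le\Phi+\delta+o(1)$ on $\{w\le R_1+2\}$. Beyond that set, $v_0\le R_0+h_0<\Phi$ by (5.2).

Put $v_1=v_0-2\delta$ and $R_2=R_0+\Lambda(R_1+\frac12-R_0)$. For small $\kappa$ we have $R_2>R+2$ and
$$u-\varepsilon<v_1<\Phi\ \text{ on }\overline W,\qquad v_1>R_2+3\ \text{ on }\partial W,\qquad\Phi<R_2-1\ \text{ on }L.\tag{5.3}$$
With $\sigma^*=\sigma-2\varepsilon$ we also have
$$\Phi>\min(\sigma^*,R_2+3)\quad\text{on }Y\cap\overline W.\tag{5.4}$$
Indeed, on $Y\cap\Omega$ we have $\Phi\ge u-\delta-\eta>\sigma^*$. On the rest of the fixed compact set $Y\cap\{w\le R_1+2\}$ we have $\Phi\ge R_0+\Lambda\eta\to\infty$. Beyond that set, $\Phi>R_2+3$.

We now fix $\kappa$, and with it $W$, $\Phi$ and $R_2$.

*Step 3: a psh function with small mass outside $B$.* Choose an open set $B'$ with $\operatorname{supp}\mu\subset B'\Subset B$. For every small $\gamma>0$ we construct a continuous psh exhaustion $\varrho$ of $X$ with the following properties.

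(i) $\varrho>u-4\varepsilon$ on $X$, and $\varrho<\Phi+\gamma$ on $\{\Phi<R_2-1\}$.

(ii) The set $\{\varrho<R_2+\frac12\}$ lies in a compact set independent of $\gamma$. The part of it outside $B'$ has $(dd^c\varrho)^n$-measure less than $\gamma$.

(iii) $\min(\varrho,R_2+\frac12)=\min(\sigma^*,R_2+\frac12)$ on $Y$.

For small $t>0$, the function $v=v_1+t\Phi$ still satisfies the inequalities for $v_1$ in (5.3), and
$$dd^cv\wedge T=\mu+t(dd^c\Phi)^n>0 .$$
Apply Theorem 3.2 in $W$, with $U$ a slightly smaller sublevel set of $w$. For large $m$, the sets $\{\rho_m\le R_2+2\}$ lie in a fixed compact subset of $U$. Continue $\rho_m$ to $X$ from $\{\rho_m\le R_2+1\}$ by Lemma 4.1, and call the result $\hat\rho$.

For small $t$ and large $m$, the function $\hat\rho$ satisfies (i) and (ii), even with $R_2+1$ in place of $R_2+\frac12$. If $Y$ is empty, take $\varrho=\hat\rho$.

Otherwise, (5.4) gives $\hat\rho>\sigma^*$ on $Y\cap\{\hat\rho\le R_2+1\}$. Compose $\hat\rho$ with a convex function which is the identity up to $R_2+1$ and then grows fast. We may thus assume $\hat\rho>\sigma^*$ on all of $Y$.

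Let $\pi$ be a holomorphic retraction onto $Y$ [GR, VIII.C.8]. Choose a neighbourhood $\mathcal N$ of $Y$ on whose closure $\pi$ is defined and $\sigma^*\circ\pi<\hat\rho$. Let $G_1$ be a sublevel set of $\hat\rho$ containing both $\{\hat\rho\le R_2+2\}$ and $\{\sigma^*\le R_2+2\}$. Let $g$ be a finite tuple of holomorphic functions on $X$ with zero set $Y$ and $|g|\le1$ on $G_1$. For small $\tau>0$ define on $G_1$
$$\rho_\tau=\max(\hat\rho+\tau\log|g|,\ \sigma^*\circ\pi)\ \text{ in }\mathcal N,\qquad \rho_\tau=\hat\rho+\tau\log|g|\ \text{ elsewhere}.$$

This function is continuous and psh, and it equals $\sigma^*$ on $Y$. As $\tau\searrow0$ it increases to $\hat\rho$ off $Y$, locally uniformly there. Hence $(dd^c\rho_\tau)^n\to(dd^c\hat\rho)^n$, and the limit gives no mass to $Y$. The sets $\{\rho_\tau\le R_2+\frac12\}$ eventually lie in any given neighbourhood of
$$\{\hat\rho\le R_2+\tfrac12\}\cup\{\sigma^*\le R_2+\tfrac12\}.$$
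Also $\sigma^*\ge u-3\varepsilon$ on $Y$, so $\rho_\tau>u-4\varepsilon$ for small $\tau$. Continuing $\rho_\tau$ from $\{\rho_\tau\le R_2+\frac12\}$ by Lemma 4.1 gives $\varrho$.

*Step 4: the new stage.* Approximate $\varrho$ from above by a strict exhaustion $\tilde u$. Choose a regular value $R'\in(R_2,R_2+\gamma)$ and put $\Omega'=\{\tilde u<R'\}$. If the approximation is close enough, then $\tilde u\le\varrho+\gamma$ on $\{\varrho\le R_2+\frac12\}$, and
$$(dd^c\tilde u)^n(\Omega'\setminus B')<\gamma .$$
By (i) and (5.3), $L\subset\{\Phi<R_2-1\}\subset\Omega'$.

Let $0\le\theta\le1$ be a test function on $B$ which equals $1$ on $B'$. Solve on $\Omega'$
$$(dd^cu')^n=\theta(dd^c\tilde u)^n,\quad u'|_{\partial\Omega'}=R';\qquad (dd^cz)^n=(1-\theta)(dd^c\tilde u)^n,\quad z|_{\partial\Omega'}=0 .$$
Extend $u'$ by the constant $R'$. Then $(\Omega',u',R')$ is a stage. By comparison, $u'+z\le\tilde u\le u'$ on $\Omega'$. In particular $u'\ge u-4\varepsilon$ on $X$.

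Fix a strict exhaustion $\psi_0$ which is negative on the compact set in (ii). Błocki's inequality [Bl] gives
$$\int_{\Omega'}|z|^n(dd^c\psi_0)^n\le n!\,\Bigl(\sup_{\Omega'}|\psi_0|\Bigr)^n\int_{\Omega'}(dd^cz)^n\le C\gamma .$$
On the fixed open set $\{\Phi<R_2-1\}$ we have $u'\le\Phi+2\gamma+|z|$. The submean inequality and the continuity of $\Phi$ give $u'\le\Phi+\varepsilon$ on $L_0$ once $\gamma$ is small. On $L_0$ we have $\Phi=u_\delta\le u$.

Finally, (iii) gives $\sigma^*\le u'$ on $Y\cap\overline{\Omega'}$ and $\sigma^*\ge R'-\gamma$ on $Y\setminus\Omega'$. Put $\sigma'=\max(\sigma^*,u'-\gamma)$ on $Y\cap\Omega'$, and $\sigma'=\sigma^*$ elsewhere. This function is continuous, psh and $\gamma$-adapted. Take $\gamma\le\varepsilon'$. □

## 6. Existence of a tame extension operator

**Theorem 6.1.** *Let $X$ be a connected Stein manifold of dimension $n\ge2$ with property (R).*

a) *For every stage $(\Omega,u,R)$, the function $u$ is a locally uniform limit on $\Omega$ of continuous psh exhaustions of $X$ which are maximal outside $\overline B$. In particular, $X$ is $S^*$-parabolic.*

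b) *Let $Y$ be a closed submanifold of dimension at most $n-2$, and let $\rho$ be a continuous special exhaustion of $Y$. Then $X$ has a continuous special exhaustion $\varphi$ such that $\varphi-\rho$ is bounded on $Y$.*

*Proof.* Take a summable sequence $\varepsilon_j>0$ and an exhaustion of $X$ by compact sets $L_j$ with $L_1\subset\Omega$. Starting from the given stage, Proposition 5.2 produces stages $(\Omega_j,u_j,R_j)$ with $L_j\subset\Omega_j$, $R_j\to\infty$ and
$$u_{j+1}\ge u_j-4\varepsilon_j\ \text{ on }X,\qquad u_{j+1}\le u_j+\varepsilon_j\ \text{ on }L_j .$$
So $u_j$ converges locally uniformly to a continuous psh function $\varphi$, and $(dd^c\varphi)^n=0$ off $\overline B$. Outside $\Omega_j$ we have $\varphi\ge R_j-4\sum_i\varepsilon_i$. Thus $\varphi$ is an exhaustion.

For a), take $Y$ empty, $L_1$ any compact subset of $\Omega$, and $\sum\varepsilon_j$ small.

For b), start from any stage, and choose $\varepsilon_1$ so large that $\sigma_1=\rho$ is $\varepsilon_1$-adapted. We obtain $\varepsilon_j$-adapted functions $\sigma_j$ with
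$$\sigma_j\ge\rho-2\sum_{i<j}\varepsilon_i ,$$
and equality holds outside $\Omega_j$. This gives $\varphi\ge\rho-C$ on $Y$. It also gives $u_j\le\rho+\varepsilon_j$ on $Y\cap\partial\Omega_j$. The $u_j$ are uniformly bounded on a compact set outside which $\rho$ is maximal. By maximality, $u_j\le\rho+C$ on $Y\cap\Omega_j$, with $C$ independent of $j$. □

To obtain a tame operator, we need an extension theorem with an additive loss in place of the multiplicative loss of [Sch, Satz 1.3]. It follows from Hörmander's method.

**Lemma 6.2.** *Let $\varphi\ge0$ be a continuous psh exhaustion of $\mathbb C^N$, and let $(C_r)_{r\in\mathbb N}$ be positive constants. There are constants $C_r'$ with the following property. If $\alpha\ge0$ and $f\in H(V)$ satisfies $|f|_r\le C_re^{\alpha r}$ for all $r$, then $f$ has an entire extension $F$ with $|F|_r\le C_r'e^{\alpha(r+3)}$ for all $r$.*

*Proof.* Let $\pi$ be a holomorphic retraction onto $V$, defined on a neighbourhood where $|\varphi\circ\pi-\varphi|<1$. Let $\theta$ be a cutoff function supported in this neighbourhood and equal to $1$ near $V$. On its support we have
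$$|f\circ\pi|\le e^{\chi_0+\alpha(\varphi+2)},$$
with a continuous $\chi_0$ independent of $f$ and $\alpha$.

Let $g$ be a finite tuple of entire functions with zero set $V$. Put $\Psi=2(N-d)\log|g|+\chi+|z|^2$. Here $\chi$ is psh and grows so fast that $\int|\bar\partial\theta|^2e^{2\chi_0-\Psi}\le1$. Hörmander's estimate [Hö, §4.4] gives a solution of $\bar\partial h=(f\circ\pi)\bar\partial\theta$ with
$$\int|h|^2e^{-2\alpha\varphi-\Psi}\le Ce^{4\alpha}.$$
The function $h$ is holomorphic near $V$. It vanishes on $V$, because $e^{-\Psi}$ is not integrable near any point of $V$. So $F=\theta\cdot(f\circ\pi)-h$ is an entire extension of $f$. Its $L^2$ norm on $\{\varphi<r+1\}$ is at most $C_r''e^{\alpha(r+3)}$, and the mean value inequality finishes the proof. □

**Corollary 6.3.** *In Theorem 1.1, condition 8 implies condition 1.*

*Proof.* Let $\rho$ be a continuous special exhaustion of $V$. By Proposition 4.3, $\mathbb C^N$ has (R). Theorem 6.1 b) gives a continuous special exhaustion $\varphi\ge0$ of $\mathbb C^N$ with $\varphi-\rho$ bounded on $V$. By (AS) there is a tame isomorphism $J:\Lambda_\infty(\alpha)\to H(V)$, where $H(V)$ is graded by $\varphi|_V$.

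We lift the basis, as in [MK] and [Sch, §9]. The images $f_k$ of the unit vectors satisfy $|f_k|_r\le C_re^{(r+b)\alpha_k}$. By Lemma 6.2 they have extensions with $|F_k|_r\le C_r'e^{(r+b+3)\alpha_k}$. Therefore
$$Ef=\sum_k(J^{-1}f)_kF_k$$
defines a tame extension operator. □

## 7. Convexity of plurisubharmonic functions

It remains to prove the implications in Theorem 1.1 that involve (LK).

**2⇒5 and 3⇒5.** We follow [Ay] and [Sch, §10]. The norms of a power series space are logarithmically convex in $r$. By maximality, the same holds for large $r$ for the norms on $H(\mathbb C^N)$ given by a continuous special exhaustion. Under either hypothesis there are therefore $a,b$ such that
$$|f|_{\lambda r_1+(1-\lambda)r_2}\le C\,|f|_{ar_1+b}^{\lambda}\,|f|_{ar_2+b}^{1-\lambda}\qquad(f\in H(V)),$$
where $C$ does not depend on $f$. Applying this to the powers of $f$ removes $C$.

By Bremermann's theorem [Br], in the form used in [Sch, §10], every psh function on $V$ is the upper regularization of $\limsup_jc_j^{-1}\log|f_j|$. Here $f_j\in H(V)$, $c_j>0$, and the sequence is locally bounded above. The exhaustion is continuous, so Hartogs' lemma transfers the inequality to psh functions, with $b+1$ in place of $b$. This is (LK).

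**5⇒6.** Enlarge $b$ so that $U=\{\psi<b\}$ is nonempty. Let $\mathcal F$ consist of the psh functions $u$ with $u\le0$ on $U$ and $u\le\max(\psi,0)+C_u$ on $V$. Apply (LK) with $r_1=0$, $r_2=s$ and $1-\lambda=r/s$. For $u\in\mathcal F$ this gives
$$m_u(r)\le\frac rs(as+b+C_u)\longrightarrow ar\qquad(s\to\infty).$$
So $\mathcal F$ is locally uniformly bounded above. Its regularized upper envelope $\rho$ is psh and satisfies $\rho\ge\max(\psi-b,0)$. Hence $\rho$ is a locally bounded exhaustion. The family $\mathcal F$ is stable under maxima and under balayage in balls disjoint from $\overline U$. Therefore $\rho$ is maximal outside $\overline U$. □

## References

[Au] Auroux, D., *Asymptotically holomorphic families of symplectic submanifolds*, Geom. Funct. Anal. **7** (1997), 971–995.

[Ay] Aytuna, A., *Linear tame extension operators from closed subvarieties of $\mathbb C^d$*, Proc. Amer. Math. Soc. **123** (1995), 759–763.

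[AS1] Aytuna, A., Sadullaev, A., *Parabolic Stein manifolds*, Math. Scand. **114** (2014), 86–109; arXiv:1112.1626.

[AS2] Aytuna, A., Sadullaev, A., *Polynomials on parabolic manifolds*, Contemp. Math. **662** (2016); arXiv:1504.08092.

[BT] Bedford, E., Taylor, B. A., *A new capacity for plurisubharmonic functions*, Acta Math. **149** (1982), 1–40.

[Bl] Błocki, Z., *Estimates for the complex Monge–Ampère operator*, Bull. Polish Acad. Sci. Math. **41** (1993), 151–157.

[Bo] Bott, R., *On a theorem of Lefschetz*, Michigan Math. J. **6** (1959), 211–216.

[Br] Bremermann, H. J., *On the conjecture of the equivalence of the plurisubharmonic functions and the Hartogs functions*, Math. Ann. **131** (1956), 76–86.

[CKNS] Caffarelli, L., Kohn, J. J., Nirenberg, L., Spruck, J., *The Dirichlet problem for nonlinear second-order elliptic equations II*, Comm. Pure Appl. Math. **38** (1985), 209–252.

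[De] Demailly, J.-P., *Mesures de Monge–Ampère et caractérisation géométrique des variétés algébriques affines*, Mém. Soc. Math. France **19** (1985).

[Do] Donaldson, S. K., *Symplectic submanifolds and almost-complex geometry*, J. Differential Geom. **44** (1996), 666–705.

[EL] Erdős, P., Lovász, L., *Problems and results on 3-chromatic hypergraphs and some related questions*, in: Infinite and finite sets, North-Holland, 1975, 609–627.

[FN] Fornæss, J. E., Narasimhan, R., *The Levi problem on complex spaces with singularities*, Math. Ann. **248** (1980), 47–72.

[GL] Guan, B., Li, Q., *Complex Monge–Ampère equations and totally real submanifolds*, Adv. Math. **225** (2010), 1185–1223.

[GR] Gunning, R., Rossi, H., *Analytic functions of several complex variables*, Prentice-Hall, 1965.

[Hö] Hörmander, L., *An introduction to complex analysis in several variables*, 3rd ed., North-Holland, 1990.

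[Ka] Kanai, M., *Rough isometries, and combinatorial approximations of geometries of non-compact Riemannian manifolds*, J. Math. Soc. Japan **37** (1985), 391–413.

[MK] Mityagin, B. S., Khenkin, G. M., *Linear problems of complex analysis*, Russian Math. Surveys **26** (1971), 99–164.

[Mo] Mohsen, J.-P., *Limit holomorphic sections and Donaldson's construction of symplectic submanifolds*, preprint.

[Na] Nakai, M., *On Evans potential*, Proc. Japan Acad. **38** (1962), 624–629.

[Ni] Nivoche, S., *Proof of a conjecture of Zahariuta concerning a problem of Kolmogorov on the ε-entropy*, Invent. Math. **158** (2004), 413–450.

[Po] Poletsky, E. A., *Approximation of plurisubharmonic functions by multipole Green functions*, Trans. Amer. Math. Soc. **355** (2003), 1579–1591.

[Sch] Schmitt, M. M., *Kohomologie mit Schranken und Fortsetzung holomorpher Funktionen durch lineare stetige Operatoren*, Dissertation, Wuppertal, 2001; arXiv:math/0202263.

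[SW] Sibony, N., Wong, P.-M., *Some remarks on the Casorati–Weierstrass theorem*, Ann. Polon. Math. **39** (1981), 165–174.

[St] Stampacchia, G., *Le problème de Dirichlet pour les équations elliptiques du second ordre à coefficients discontinus*, Ann. Inst. Fourier **15** (1965), 189–257.

[Ta] Takegoshi, K., *A Liouville theorem on an analytic space*, J. Math. Soc. Japan **45** (1993), no. 2.
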